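\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\Be}{\bm{e}}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Bx}{\bm{x}}
\newcommand{\By}{\bm{y}}
\newcommand{\BA}{\bm{A}}
\newcommand{\BF}{\bm{F}}
\newcommand{\BG}{\bm{G}}
\newcommand{\BI}{\bm{I}}
\newcommand{\SFL}{\mathsf{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\hl}{\widehat{\lambda}}

\title{An elementary proof of the scaling instability of the buckling load
of a cylindrical shell}
\author{Claude}
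\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky and Harutyunyan proved that a twist of relative size $\epsilon$
changes the buckling load of an axially compressed cylindrical shell of
thickness $h$ from order $h$ to order $h^{5/4}/(|\epsilon|+h^{1/4})$. Their
proof depends on sharp Korn inequalities established in a separate paper. We
give a short, self-contained proof of this law, with the Korn inequalities
included. It rests on two identities that express the radial displacement
through the strain, and on a calculus inequality on an interval. The result
holds uniformly in $\epsilon\in\mathbb R$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A thin circular cylinder compressed along its axis stays cylindrical until the
load reaches a critical value, and then it buckles. In the classical theory the
critical stress is $Eh/\sqrt{3(1-\nu^2)}$, where $h$ is the
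thickness-to-radius ratio, $E$ is Young's modulus and $\nu$ is Poisson's
ratio. Real shells fail at much lower loads, and the gap is usually blamed on
imperfections. Grabovsky and Harutyunyan \cite{GH} made one such mechanism
rigorous in three-dimensional elasticity. Their main result,
\cite[Theorem~3.5]{GH}, says that when the compression is accompanied by a
small twist $\epsilon$, the critical load $\hl(h)$ obeys
\begin{equation}
\label{law}
\frac{c\,h^{5/4}}{|\epsilon|+h^{1/4}}\le\hl(h)\le
\frac{C\,h^{5/4}}{|\epsilon|+h^{1/4}}.
\end{equation}
Thus any fixed $\epsilon\ne0$ moves the exponent of $h$ from $1$ to $5/4$.

The difficulty of (\ref{law}) lies in the sharp Korn and Korn-type
inequalities that \cite{GH} imports from \cite{GHkorn}. Their proof has several
stages. The gradient is replaced by a simplified one, and the shell is cut into
two-dimensional cross-sections. On these, ``first-and-a-half'' Korn
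inequalities are derived from the harmonic projection method of Kondratiev and
Oleinik \cite{KO} and a sharp estimate for harmonic functions in a thin
rectangle. The pieces are assembled into a three-dimensional interpolation
inequality, from which the Korn constant is extracted by an absorption
argument. The individual gradient components are then estimated by applying
these results to Fourier modes. Later work extends the theory to other shells
\cite{GHzero,Har,HR}. In every treatment of the cylinder known to us, the
interpolation inequality remains the main step.

Here we prove (\ref{law}) without that step. Let $u$ be the radial component of
a Fourier mode with circumferential and axial wave numbers $n$ and $m$, let $e$
be the strain of the mode, and let $k^2=n^2+m^2\ge2$. We read off from the
strain--displacement relations that
\[
m^2\|u\|\le Ck^2\|e\|,\qquad k^2\|u\|\le C(k+1/h)\|e\|.
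\]
These bounds express the resistance of the shell to stretching and to bending.
The sharp exponents appear when stretching is used for long waves and bending
for short ones. The only outside tools are Parseval's identity and the
Cauchy--Schwarz and one-dimensional Poincar\'e inequalities. We need no
harmonic functions, no previously known Korn inequality, no simplified
gradient, and none of the theory of buckling equivalence of \cite{GH}. In
return, the argument is tied to the circular cylinder.

Several ingredients are borrowed. The framework is due to Grabovsky and
Truskinovsky \cite{GT}, as extended in \cite{GH}. The even-odd reflection, the
use of Fourier series and the general form of the test function come from
\cite{GHkorn}; see also \cite{HR}. Our two identities are classical
compatibility relations written in cylindrical coordinates, and
Lemma~\ref{lem:1d} is a variant of the textbook inequality for intermediate
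derivatives, with the usual proof by subdivision. At the level of shell
equations, the balance of stretching against bending, the helical wave and the
exponent $5/4$ are found in Donnell's study of torsion \cite{Don}. Our
contribution is the direct derivation of the two bounds above in three
dimensions, and the observation that they suffice.

Section~\ref{sec:slender} defines $\hl(h)$ and shows that it is asymptotically
the load at which the second variation loses positivity. This is
\cite[Theorem~2.6]{GH}, whose proof we shorten. Section~\ref{sec:shell} proves
(\ref{law}); that proof uses only the definitions of
Section~\ref{sec:slender}.

\section{Buckling of slender bodies}
\label{sec:slender}
Let $\Omega_h\subset\mathbb R^3$ be a family of hyperelastic bodies, and let
$V_h\subset W^{1,2}(\Omega_h;\mathbb R^3)$ be the subspace of admissible
variations. We write $\|\cdot\|$ for $L^2$ norms, $(\cdot,\cdot)$ for the
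Frobenius product, and $e(\bphi)=(\nabla\bphi)_{\rm sym}$. The energy density
$W$ is frame indifferent and of class $C^3$ near $\BI$, with $W_{\BF}(\BI)=0$.
The tensor $\SFL_0=W_{\BF\BF}(\BI)$ is positive definite on symmetric
matrices.

\subsection{Trivial branch}
As in \cite{GH}, a \textbf{trivial branch} is a family of equilibria
$\By(\Bx;h,\lambda)$, indexed by the load $\lambda\in[0,\lambda_0]$, whose
gradient $\BF=\nabla\By$ satisfies
\begin{equation}
\label{branch}
\BF|_{\lambda=0}=\BI,\qquad |\partial_\lambda\BF-\nabla\Bu^h|\le C\lambda,
\qquad|\nabla\Bu^h|\le C
\end{equation}
uniformly in $\Bx$ and $h$.\footnote{The last bound is tacit in \cite{GH},
where it is used in the form $|\BF-\BI|\le C\lambda$.} Here $\Bu^h(\Bx)$ is the
linearly elastic displacement, with stress $\bsig_h=\SFL_0e(\Bu^h)$. Stability
is governed by the second variation
\[
\delta^2\CE(\bphi;h,\lambda)=\int_{\Omega_h}
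(W_{\BF\BF}(\BF)\nabla\bphi,\nabla\bphi)\,d\Bx,\qquad\bphi\in V_h.
\]

\subsection{Critical load and its linearization}
Introduce the quadratic forms and the Korn constant
\[
\fS_h(\bphi)=\int_{\Omega_h}(\SFL_0e(\bphi),e(\bphi))\,d\Bx,\qquad
\fC_h(\bphi)=\int_{\Omega_h}(\bsig_h,\nabla\bphi^T\nabla\bphi)\,d\Bx,
\]
\[
K_h=\inf_{\bphi\in V_h}\frac{\|e(\bphi)\|^2}{\|\nabla\bphi\|^2}.
\]
The form $\fS_h(\bphi)$ is comparable to $\|e(\bphi)\|^2$, with constants
depending only on $\SFL_0$.

\begin{definition}
\label{def:load}
The \textbf{buckling load} and the \textbf{constitutively linearized buckling
load} are
\begin{align*}
\lambda^*(h)&=\inf\{\lambda>0:\delta^2\CE(\bphi;h,\lambda)<0
\text{ for some }\bphi\in V_h\},\\
\hl(h)&=\inf\{-\fS_h(\bphi)/\fC_h(\bphi):\bphi\in V_h,\ \fC_h(\bphi)<0\}.
\end{align*}
A family $\bphi_h\in V_h$ is a \textbf{linearized buckling mode} if
$-\hl(h)\fC_h(\bphi_h)/\fS_h(\bphi_h)\to1$ as $h\to0$. It is a
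\textbf{buckling mode} if
\begin{equation}
\label{mode}
\lim_{h\to0}\frac{\delta^2\CE(\bphi_h;h,\lambda^*(h))}
{\lambda^*(h)\,\partial_\lambda\delta^2\CE(\bphi_h;h,\lambda^*(h))}=0.
\end{equation}
\end{definition}

\begin{theorem}[Constitutive linearization]
\label{th:lin}
Suppose that $K_h$ and $\hl(h)$ are positive and that $\hl(h)^2/K_h\to0$ as
$h\to0$. Then $\lambda^*(h)/\hl(h)\to1$, and every linearized buckling mode is
a buckling mode.
\end{theorem}

The proof in \cite{GH} estimates both $\delta^2\CE$ and its derivative in
$\lambda$. The second estimate alone is enough.

\begin{proof}
By frame indifference, $W(\BF)=U(\BG)$ with $\BG=\frac12(\BF^T\BF-\BI)$, where
$U'(0)=0$ and $U''(0)=\SFL_0$. With $\bxi=\nabla\bphi$ and
$\BA=(\BF^T\bxi)_{\rm sym}$, the integrand of $\delta^2\CE$ is
$U''(\BG)[\BA,\BA]+U'(\BG)[\bxi^T\bxi]$. Denoting $\partial_\lambda$ by a dot,
we find that its derivative is
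\[
U'''(\BG)[\dot{\BG},\BA,\BA]+2U''(\BG)[\BA,\dot{\BA}]
+U''(\BG)[\dot{\BG},\bxi^T\bxi].
\]
By (\ref{branch}), for small $\lambda$ we have $\BG=O(\lambda)$,
$\dot{\BG}=e(\Bu^h)+O(\lambda)$, $|\dot{\BA}|\le C|\bxi|$ and
$|\BA|\le|\bxi_{\rm sym}|+C\lambda|\bxi|$. Therefore
\begin{equation}
\label{der}
|\partial_\lambda\delta^2\CE(\bphi;h,\lambda)-\fC_h(\bphi)|\le
C\big(\|e(\bphi)\|\|\nabla\bphi\|+\lambda\|\nabla\bphi\|^2\big).
\end{equation}
Since $0<K_h\le1$, we have $\hl\to0$, and we may normalize $\fS_h(\bphi)=1$.
Put $a=-\hl\fC_h(\bphi)$, so that $\sup_{\bphi}a=1$, and put
$q(t)=\delta^2\CE(\bphi;h,t\hl)$, so that $q(0)=1$. For $0\le t\le2$,
inequality (\ref{der}) and its integral give
\[
|q'(t)+a|\le\eta,\qquad|q(t)-1+at|\le\eta t,\qquad
\eta=C\Big(\frac{\hl}{\sqrt{K_h}}+\frac{\hl^2}{K_h}\Big)\to0.
\]
If $t\le1/(1+\eta)$, then $q(t)\ge0$ for every $\bphi$. If
$1/(1-\eta)<t\le2$, then $q(t)<0$ when $a$ is close enough to $1$. Hence
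$t^*=\lambda^*/\hl\to1$. Along a linearized buckling mode $a\to1$, so
$q(t^*)\to0$ and $t^*q'(t^*)\to-1$. This proves (\ref{mode}).
\end{proof}

\section{Buckling of a twisted cylindrical shell}
\label{sec:shell}
We now take $\Omega_h$ to be the shell
$\CC_h=I_h\times\mathbb T\times[0,L]$ in cylindrical coordinates
$(r,\theta,z)$, where $I_h=[1-h/2,1+h/2]$, $\mathbb T=\mathbb R/2\pi\mathbb Z$
and $0<h\le1$. Writing $\bphi=u\Be_r+v\Be_\theta+w\Be_z$, we impose the
boundary conditions of \cite{GH}:
\[
V_h=\{\bphi\in W^{1,2}(\CC_h;\mathbb R^3):v=w=0\text{ at }z=0\text{ and }z=L\}.
\]
The material is isotropic. From now on $c$ and $C$ are positive constants that
depend at most on $L$, $E$ and $\nu$.

\subsection{Imperfections of load}
Compression with a twist $\epsilon$ is described by
$\Bu^h=\nu r\Be_r+\epsilon rz\Be_\theta-z\Be_z$. The stress and its limit as
$h\to0$ are
\begin{equation}
\label{stress}
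\bsig_h=\begin{bmatrix}0&0&0\\0&0&\epsilon\mu r\\0&\epsilon\mu r&-E\end{bmatrix},
\qquad
\bsig^0=\begin{bmatrix}0&0&0\\0&0&\epsilon\mu\\0&\epsilon\mu&-E\end{bmatrix},
\qquad\mu=\frac{E}{2(1+\nu)}.
\end{equation}

\begin{theorem}[Scaling instability]
\label{th:main}
There are $c,C,\gamma,h_0>0$, depending only on $L$, $E$ and $\nu$, such that
(\ref{law}) holds for all $0<h<h_0$ and all $\epsilon\in\mathbb R$ when
$\hl(h)$ is computed from either stress in (\ref{stress}). More generally, it
holds for every stress field $\bsig_h$ with
\begin{equation}
\label{close}
\|\bsig_h-\bsig^0\|_{L^\infty}\le\gamma h^{1/4}(|\epsilon|+h^{1/4}).
\end{equation}
\end{theorem}

This contains \cite[Theorem~3.5]{GH} and, for $\epsilon=0$, the law
$ch\le\hl(h)\le Ch$ of \cite[Theorem~3.1]{GH}. The lower bound will follow from
the inequalities of \cite{GHkorn}, which we state next and prove from scratch.

\begin{lemma}[Korn and Korn-type inequalities]
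\label{lem:korn}
For all $0<h\le1$ and $\bphi\in V_h$, with $e=e(\bphi)$,
\begin{equation}
\label{korn}
\|u_{,z}\|\le Ch^{-1/2}\|e\|,\qquad\|v_{,z}\|\le Ch^{-1/4}\|e\|,\qquad
\|\nabla\bphi\|\le Ch^{-3/4}\|e\|.
\end{equation}
\end{lemma}

\subsection{Stretching and bending}
In the basis $(\Be_r,\Be_\theta,\Be_z)$,
\begin{equation}
\label{grad}
\nabla\bphi=\begin{bmatrix}
u_{,r}&(u_{,\theta}-v)/r&u_{,z}\\
v_{,r}&(v_{,\theta}+u)/r&v_{,z}\\
w_{,r}&w_{,\theta}/r&w_{,z}
\end{bmatrix},
\end{equation}
so that
\begin{equation}
\label{strain}
\begin{aligned}
e_{zz}&=w_{,z},&\quad 2re_{\theta z}&=rv_{,z}+w_{,\theta},&\quad
re_{\theta\theta}&=u+v_{,\theta},\\
e_{rr}&=u_{,r},&2re_{r\theta}&=rv_{,r}-v+u_{,\theta},&
2e_{rz}&=w_{,r}+u_{,z}.
\end{aligned}
\end{equation}
We eliminate $v$ and $w$ in two ways. Both identities are verified by
substituting (\ref{strain}):
\begin{align}
ru_{,zz}&=r^2e_{\theta\theta,zz}-2re_{\theta z,\theta z}+e_{zz,\theta\theta},
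\label{id1}\\
u_{,\theta\theta}+u_{,zz}+u+(r^2e_{\theta\theta}+e_{zz})_{,r}
&=2re_{r\theta,\theta}+2e_{rz,z}+2re_{\theta\theta}+re_{rr}.
\label{id2}
\end{align}
On a Fourier mode, derivatives in $\theta$ and $z$ become multiplications. The
single derivative in $r$ is handled by the following inequality.

\begin{lemma}
\label{lem:1d}
Let $I$ be an interval of length $h$, let $f,g\in W^{1,2}(I;\mathbb C)$, and
let $k>0$. Then, with an absolute constant $C$,
\[
\|g\|\le C\big(\|g-f'\|+(k+1/h)\|f\|+\|g'\|/k\big).
\]
\end{lemma}
\begin{proof}
On $[0,1]$ the weight $\rho(t)=6t(1-t)$ has integral $1$ and vanishes at both
ends. Hence, for functions on $[0,1]$,
\[
g(x)=\int_0^1\rho\,(g-f')\,dt-\int_0^1\rho'f\,dt
+\int_0^1\rho(t)\big(g(x)-g(t)\big)\,dt,
\]
where $|g(x)-g(t)|\le\|g'\|$. Applying the Cauchy--Schwarz inequality and
rescaling, we obtain, on any interval of length $\delta$,
\[
\|g\|^2\le C\big(\|g-f'\|^2+\delta^{-2}\|f\|^2+\delta^2\|g'\|^2\big).
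\]
Cut $I$ into $\lceil kh\rceil$ equal intervals, so that
$k\le1/\delta\le k+1/h$, and add these inequalities.
\end{proof}

By a \emph{mode} we mean a complex field whose components $u,v,w$ are functions
in $W^{1,2}(I_h)$ multiplied by $\exp(i(n\theta+mz))$. We put
$k=\sqrt{n^2+m^2}$.

\begin{lemma}[Estimates for one mode]
\label{lem:mode}
Every mode satisfies
\begin{align}
m^2\|u\|&\le Ck^2\|e\|,\label{stretch}\\
k^2\|u\|&\le C(k+1/h)\|e\|\qquad\text{if }k^2\ge2.\label{bend}
\end{align}
\end{lemma}
\begin{proof}
Since $1/2\le r\le3/2$, we may fix $(\theta,z)$ and take all norms in
$L^2(I_h)$. Identity (\ref{id1}) gives (\ref{stretch}) at once. For
(\ref{bend}), put
\[
g=(k^2-1)u,\qquad f=r^2e_{\theta\theta}+e_{zz}=r(u+inv)+imw.
\]
The left side of (\ref{id2}) is $f_{,r}-g$, so $\|g-f_{,r}\|\le Ck\|e\|$. Also
$\|f\|\le C\|e\|$ and $\|g_{,r}\|\le k^2\|e_{rr}\|$. Lemma~\ref{lem:1d} gives
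$\|g\|\le C(k+1/h)\|e\|$, and $k^2-1\ge k^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:korn}]
Extend $u,v$ evenly and $w$ oddly across $z=0$. Because $w=0$ at both ends,
this defines a $2L$-periodic $W^{1,2}$ field. Each entry of $\nabla\bphi$ and
of $e$ is even or odd in $z$, so all squared norms over a period are doubled.
Expand the extension into modes, with $n\in\mathbb Z$ and
$m\in(\pi/L)\mathbb Z$. The coefficients in (\ref{grad}) depend only on $r$, so
by Parseval's identity each squared norm is the sum of those of the modes.

\smallskip
\noindent\textbf{Estimate for $u_{,z}$.}
It suffices to consider one mode with $m\ne0$, so that $|m|\ge\pi/L$. With
$t=k^2/|m|$, Lemma~\ref{lem:mode} gives
\[
\|mu\|\le Ct\|e\|,\qquad
\|mu\|\le C\Big(1+\frac1{ht}\Big)\|e\|\quad\text{if }k^2\ge2.
\]
Use the first bound if $t\le h^{-1/2}$, or if $k^2<2$ (in which case
$t\le2L/\pi$). Use the second otherwise. In all cases
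$\|mu\|\le Ch^{-1/2}\|e\|$.

\smallskip
\noindent\textbf{Estimate for $v_{,z}$.}
For the same mode, the first row of (\ref{strain}) and the bound just proved
give $\|mw\|\le\|e\|$ and
\[
\|mv\|\le C(1+|n/m|)\|e\|,\qquad
\|nv\|\le\|u\|+C\|e\|\le Ch^{-1/2}\|e\|.
\]
If $|n|\le|m|$, the first of these is enough. If $|n|>|m|$, their product gives
$\|mv\|^2=|m/n|\,\|mv\|\,\|nv\|\le Ch^{-1/2}\|e\|^2$.

\smallskip
\noindent\textbf{Estimate for $\nabla\bphi$.}
The matrix (\ref{grad}) is determined by $e$ and its three entries above the
diagonal. Two of them have been estimated, and $\|v\|\le C\|v_{,z}\|$ by
Poincar\'e's inequality. It remains to show that
$\|u_{,\theta}\|\le Ch^{-3/4}\|e\|$.

Expansion in $\theta$ alone preserves the boundary conditions. We may therefore
assume that $u,v,w$ are functions of $(r,z)$ times $\exp(in\theta)$, with
$n\ne0$ and $v=w=0$ at both ends. Reading the first row of (\ref{strain}) from
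left to right, and using Poincar\'e's inequality in $z$ for $w$ and $v$, we get
\[
\|w\|\le C\|e\|,\qquad\|v\|\le C|n|\|e\|,\qquad\|u\|\le Cn^2\|e\|.
\]
If $|n|\ge2$, we can also apply (\ref{bend}) to each mode of the extension,
use $k\ge|n|$, and sum the squares over $m$. Thus
\[
\|nu\|\le C|n|^3\|e\|,\qquad
\|nu\|\le C\Big(1+\frac1{h|n|}\Big)\|e\|\quad\text{if }|n|\ge2.
\]
The first bound for $|n|<2h^{-1/4}$ and the second for $|n|\ge2h^{-1/4}$ give
$\|nu\|\le Ch^{-3/4}\|e\|$.
\end{proof}

\subsection{Scaling of the critical load}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $M=h^{-1}+|\epsilon|h^{-5/4}$. By Definition~\ref{def:load}, the law
(\ref{law}) is equivalent to
\begin{equation}
\label{goal}
cM\le\sup_{\bphi\in V_h\setminus\{0\}}\frac{-\fC_h(\bphi)}{\|e(\bphi)\|^2}\le CM.
\end{equation}
We first prove this for the stress $\bsig^0$, for which
\begin{equation}
\label{form}
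-\fC_h(\bphi)=E\|\nabla\bphi\,\Be_z\|^2
-2\epsilon\mu\int_{\CC_h}(\nabla\bphi\,\Be_\theta)\cdot(\nabla\bphi\,\Be_z)\,d\Bx.
\end{equation}
By Lemma~\ref{lem:korn}, $\|\nabla\bphi\,\Be_z\|\le Ch^{-1/2}\|e\|$ and
$\|\nabla\bphi\,\Be_\theta\|\le Ch^{-3/4}\|e\|$. The upper bound in
(\ref{goal}) follows from the Cauchy--Schwarz inequality.

For the lower bound we insert one helical wave into the ansatz of
\cite{GHkorn}. Fix a real $\chi\in C_c^\infty(0,L)$ with
$\pi\int_0^L\chi^2dz=1$. Choose $s=\pm1$ with $\epsilon=s|\epsilon|$, and set
\[
n=\lceil h^{-1/4}\rceil,\qquad\psi=\chi(z)\cos(n\theta-sz),
\]
\[
u=n^2\psi,\qquad v=\big(r-(r-1)n^2\big)\psi_{,\theta},\qquad
w=-\big(1+(r-1)n^2\big)\psi_{,z}.
\]
This field lies in $V_h$. By (\ref{strain}), $e_{rr}=e_{r\theta}=e_{rz}=0$ and
\begin{gather*}
re_{\theta\theta}=(r-1)n^2(n^2-1)\psi,\qquad
2re_{\theta z}=(r^2-1)(1-n^2)\psi_{,\theta z},\\
e_{zz}=-\big(1+(r-1)n^2\big)\psi_{,zz}.
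\end{gather*}
All three are bounded, because $hn^4\le16$. Hence $\|e\|^2\le Ch$. The last two
columns of (\ref{grad}) are
\[
\nabla\bphi\,\Be_\theta=\big((n^2-1)\psi_{,\theta},\,O(1),\,O(n)\big),\qquad
\nabla\bphi\,\Be_z=\big(n^2\psi_{,z},\,O(n),\,O(1)\big).
\]
Moreover,
\[
\int_{I_h}r\,dr=h,\qquad
\int_0^L\!\!\int_{\mathbb T}\psi_{,z}^2\,d\theta\,dz\ge1,\qquad
\int_0^L\!\!\int_{\mathbb T}\psi_{,\theta}\psi_{,z}\,d\theta\,dz=-sn.
\]
So for $h$ below a threshold independent of $\epsilon$, formula (\ref{form})
gives
\[
-\fC_h(\bphi)\ge Ehn^4+2\mu|\epsilon|h\big(n^3(n^2-1)-Cn\big)\ge chM
\ge cM\|e\|^2.
\]
This proves (\ref{goal}) for $\bsig^0$.

Finally, (\ref{close}) says that
$\|\bsig_h-\bsig^0\|_{L^\infty}\le\gamma h^{3/2}M$. Replacing $\bsig^0$ by such
a stress changes $\fC_h(\bphi)$ by at most
$\gamma h^{3/2}M\|\nabla\bphi\|^2\le C\gamma M\|e\|^2$, so (\ref{goal})
persists if $\gamma$ is small. The stress $\bsig_h$ in (\ref{stress}) differs
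from $\bsig^0$ by at most $\mu|\epsilon|h$, and so it satisfies (\ref{close})
once $\mu h^{3/4}\le\gamma$.
\end{proof}

Lemma~\ref{lem:korn} gives $K_h\ge ch^{3/2}$, and Theorem~\ref{th:main} gives
$\hl(h)\le Ch$. Thus $\hl(h)^2/K_h\le Ch^{1/2}$, and Theorem~\ref{th:lin}
applies. For fixed $\epsilon$ and any trivial branch whose stress is as in
Theorem~\ref{th:main}, the buckling load $\lambda^*(h)$ of the nonlinear
problem therefore also obeys (\ref{law}) for all sufficiently small $h$.

\begin{remark}
The statement of \cite[Theorem~3.5]{GH} names only the limit $\bsig^0$ in
(\ref{stress}). Condition (\ref{close}) covers $\bsig^0$ itself, the explicit
stress $\bsig_h$ used there, and, for small $h$, any family $\bsig^0+O(h)$.
Some rate of convergence is necessary. Indeed, the stresses (\ref{stress}) with
$\epsilon=h^{1/8}$ converge uniformly to pure compression, yet by
Theorem~\ref{th:main} their critical load has order $h^{9/8}$ rather than $h$.
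\end{remark}

\end{document}
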